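\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\kk}{{\bf k}}
\newcommand{\Uh}{U_{\frac12}}
\newcommand{\Jhalf}{J\text{-mod}_{\frac 12}}
\newcommand{\JJ}{J\text{-mod}_{1}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\so}{\mathfrak{so}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{On the coordinatization and the representation type of Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a coordinatization theorem for Jordan algebras which does not require the idempotents to be connected. It computes the Jordan tensor algebra of a bimodule and its unital envelope, apart from the components of rank at most three. We deduce that a finite-dimensional Jordan algebra is special if its quotients of rank at most three have two generators. We then classify special Jordan algebras of finite and tame one-sided representation type, with arbitrary radical, in terms of associative algebras with involution and of quotients of rank two.
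\end{abstract}

\maketitle

\section{Introduction}

Jacobson's coordinatization theorem concerns a Jordan algebra whose identity is a sum of at least four connected orthogonal idempotents. It identifies such an algebra with the symmetric elements of an associative algebra with involution, see \cite[Chapter III]{Jac}. This is the main link between the representation theories of Jordan and associative algebras. However, connected idempotents lie over the same simple component, so the theorem does not apply when small simple components are tied together only by the radical. We remove the connectedness assumption and use the result to study algebras with arbitrary radical.

Let $J$ be a finite-dimensional unital Jordan algebra over an algebraically closed field $\kk$ of characteristic zero. Its special (or one-sided) modules form a category $\Jhalf$, and its unital modules form a category $\JJ$. These are the categories of modules over finite-dimensional associative algebras $\Uh(J)$ and $U_1(J)$. Both are semisimple if $J$ is semisimple \cite{Jac2}. In general, one wants to know when they have finite or tame representation type in the sense of \cite{Dr}.

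Kashuba, Ovsienko and Shestakov \cite{KOS} settled this for $\Jhalf$ when the radical has zero square and the semisimple part is of matrix type. Kashuba and Serganova approached the other simple components through the Tits--Kantor--Koecher construction. In \cite{KS1} they found all $J$ with tame $\JJ$ whose simple components are algebras of bilinear forms of sufficiently large dimension. In \cite{KS2} they described $\Uh(J)$ by a quiver with relations for every $J$ whose radical has zero square, and announced the determination of its representation type in that case.

For an arbitrary radical one needs an analogue of the presentation of an associative algebra as a quotient of a path algebra. The natural candidate is the Jordan tensor algebra of a bimodule over a semisimple algebra, introduced in \cite{KOS}. But over the ground field this is the free Jordan algebra, which is notoriously hard to describe. We show that the difficulty is confined to three idempotents.

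In Section 3 we consider the Jordan algebra freely generated by orthogonal idempotents and by elements of prescribed Peirce spaces. Its special envelope is a path algebra. We prove that the part of the Jordan algebra which involves at least four idempotents coincides with the space of symmetric elements in the corresponding part of the path algebra, see Theorem \ref{four}. In Section 4 we obtain the same description for Jordan tensor algebras, and a similar one for their unital envelopes.

Call the maximal number of non-zero orthogonal idempotents the \emph{rank} of a Jordan algebra. In Section 5 we prove that $J$ is the algebra of all symmetric elements of $\Uh(J)$, provided that its quotients of rank at most three are generated by two elements, see Theorem \ref{local}. This contains both the Shirshov--Cohn theorem in finite dimension and the case where all simple components have rank at least four.

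In Section 6 we classify special Jordan algebras with $\Jhalf$ of finite or tame type, with no assumption on the radical or on the simple components, see Theorem \ref{classification}. They correspond bijectively to associative algebras with involution of the same type which satisfy explicit conditions and carry an additional marking at the components of rank two. As a consequence we get a Jordan version of the finiteness theorem of Bautista, Gabriel, Roiter and Salmer\'on \cite{BGRS}, see Corollary \ref{finite}.

The classification is not a list. No list can be expected, since it would include all tame associative algebras. Two further limitations are not forced in this way. The markings are Jordan algebras with a single simple component, of rank two, and we enumerate them only in the case of Example \ref{even}. Corollary \ref{finite} is proved only when the markings are simple.

The algebraic input to Theorem \ref{four} consists of the classical Peirce relations, which also underlie the theorems of Jacobson and Martindale \cite{Jac,Mar}. In place of connecting elements we compare bracketings of a word by elementary moves, as in Mac Lane's coherence theorem \cite{ML}. The necessary fact about colored triangulations of a polygon is proved in the Appendix. For particular colorings such moves were studied in \cite{AMV}.

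\section{Envelopes and Peirce decomposition}

In this section and the next one, $\kk$ is any field of characteristic different from $2$. All algebras are unital, and generation is understood in the unital sense.

\subsection{Jordan algebras and their envelopes}
We denote the Jordan product by $a\circ b$ and put $a\cdot b=2\,a\circ b$. If $A$ is an associative algebra with involution $*$, then its symmetric elements form a Jordan algebra $H(A)$ with $a\cdot b=ab+ba$. We write $H(Y)$ for the symmetric elements of any $*$-stable subspace $Y$.

The special envelope $\Uh(J)$ is the associative algebra generated by the space $J$ subject to the relations $ab+ba=a\cdot b$ and $1_J=1$. It has an involution which fixes $J$, so there is a canonical homomorphism
$$\pi:J\to H(\Uh(J)).$$
The algebra $J$ is \emph{special} if $\pi$ is injective, \emph{reflexive} if $\pi$ is surjective, and \emph{hermitian} if $\pi$ is bijective. It is \emph{i-special} if it satisfies all s-identities, that is, all identities of special algebras.

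The unital envelope $U_1(J)$ is generated by the multiplication operators $L_a$, $a\in J$, and its modules are the unital $J$-bimodules. For an ideal $I\subset J$ we have
\begin{equation}\label{quot}
\Uh(J/I)=\Uh(J)/(\pi(I)),\qquad U_1(J/I)=U_1(J)/(L_a\mid a\in I).
\end{equation}
In particular, $J$ and $\pi(J)$ have the same special modules.

\begin{thm}[Cohn \cite{Co}, Shirshov \cite{Sh}]\label{SC}
\begin{enumerate}
\item If an associative algebra with involution $A$ is generated by three symmetric elements, then these elements generate the Jordan algebra $H(A)$. Thus a Jordan algebra with three generators is reflexive.
\item A Jordan algebra with two generators is hermitian.
\end{enumerate}
\end{thm}

\subsection{Peirce relations}
Let $e\in J$ be an idempotent, and let $J=J_1(e)\oplus J_{\frac12}(e)\oplus J_0(e)$ be the Peirce decomposition. For $x,y\in J_{\frac12}(e)$ denote by $\langle x,y\rangle_e$ the component of $x\cdot y$ in $J_1(e)$. For $a\in J_1(e)$ and $b,b'\in J_0(e)$ one has
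\begin{align}
(b\cdot b')\cdot x&=b\cdot(b'\cdot x)+b'\cdot(b\cdot x),\label{P1}\\
a\cdot(b\cdot x)&=b\cdot(a\cdot x),\label{P2}\\
\langle b\cdot x,y\rangle_e&=\langle x,b\cdot y\rangle_e,\label{P3}\\
a\cdot\langle x,y\rangle_e&=\langle a\cdot x,y\rangle_e+\langle x,a\cdot y\rangle_e.\label{P4}
\end{align}
To get these classical relations, apply the derivation $[L_x,L_e]$ to $b\circ b'$, $a\circ b$, $b\circ y$ and $a\circ y$, and compare Peirce components.

Now let $e_1,\dots,e_n$ be orthogonal idempotents with sum $1$. We denote the Peirce spaces by $J_{ij}=J_{ji}$ and write $\langle x,y\rangle_i$ for $\langle x,y\rangle_{e_i}$.

\begin{lem}\label{assoc}
Let $x\in J_{ij}$, $y\in J_{jk}$, $z\in J_{kl}$, where $i\neq k$ and $j\neq l$. Then
$$(x\cdot y)\cdot z=x\cdot(y\cdot z)\quad\text{if } i\neq l,\qquad
\langle x\cdot y,z\rangle_i=\langle x,y\cdot z\rangle_i\quad\text{if } i=l.$$
\end{lem}
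\begin{proof}
The second formula is \eqref{P3}. Let $i\neq l$. If $j\neq i$, then \eqref{P1} for $e_i$ gives
$$x\cdot(y\cdot z)=(x\cdot y)\cdot z+(x\cdot z)\cdot y.$$
Here $x\cdot z=0$ unless $j=k$. If $j=k$, then $x\cdot z\in J_{il}$ is annihilated by $y\in J_{jj}$. So the last term vanishes. The case $k\neq l$ is symmetric. In the remaining case $j=i$, $k=l$ use \eqref{P2}.
\end{proof}

\section{The Jordan algebra of a graph}

Let $Q$ be a graph with vertices $1,\dots,n$. Loops and multiple edges are allowed, and the set of edges may be infinite. Let $F=F(Q)$ be the Jordan algebra generated by the edges of $Q$ and by orthogonal idempotents $e_1,\dots,e_n$ with sum $1$, subject only to the condition that an edge joining $i$ and $j$ lies in $F_{ij}$.

The envelope $T=\Uh(F)$ is a path algebra. Its quiver has one loop for each loop of $Q$, and two opposite arrows $e_ixe_j$ and $e_jxe_i$ for each other edge $x$. We write paths from left to right. The involution reverses paths.

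Both $F$ and $T$ are graded by the multidegree in the edges. The \emph{support} of an element of non-zero multidegree is the set of ends of the edges which occur in it. The support of $e_i$ is $\{i\}$. This gives decompositions
$$F=\bigoplus_P F^P,\qquad T=\bigoplus_P T^P$$
over the subsets $P\subset\{1,\dots,n\}$, and $F^P\circ F^{P'}\subset F^{P\cup P'}$. The sums over $|P|\geq m$ are ideals, which we denote by $F^{\geq m}$ and $T^{\geq m}$.

\begin{thm}\label{four}
The map $\pi:F^P\to H(T^P)$ is surjective if $|P|\geq 3$, and bijective if $|P|\geq 4$.
\end{thm}

Algebras of bilinear forms and the Albert algebra show that neither bound can be lowered.

\subsection{Values of a path}
A path is \emph{open} if its ends are different, and \emph{closed} otherwise. We attach to a path $p$ a set of elements of $F$, possibly empty, called the \emph{values} of $p$.
\begin{itemize}
\item The value of an arrow or a loop is the corresponding edge.
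\item Let $p=p'p''$ be open, where each of $p'$, $p''$ is either open or a single loop. If $w'$, $w''$ are values of $p'$, $p''$, then $w'\cdot w''$ is a value of $p$.
\item Let $p=p'p''$ be closed and begin at $i$, where $p'$ and $p''$ are open. If $w'$, $w''$ are values of $p'$, $p''$, then $\langle w',w''\rangle_i$ is a value of $p$.
\end{itemize}
The paths $p$ and $p^*$ have the same values. By induction on the length, every value $w$ of a path $p$ other than a single loop satisfies
\begin{equation}\label{image}
\pi(w)=p+p^*.
\end{equation}

\begin{lem}\label{coherence}
A path which visits at least three vertices has a value. A path which visits at least four vertices has exactly one value.
\end{lem}
\begin{proof}
Let $p$ pass successively through $v_0,\dots,v_m$. Take a polygon with corners $0,\dots,m$ and give the corner $t$ the color $v_t$. Its sides correspond to the $m$ letters of $p$, except for the base, which joins $0$ and $m$. Bracketings of $p$ correspond to triangulations of the polygon, and the diagonals correspond to the bracketed proper subpaths of length at least two.

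A bracketing defines a value exactly when all these subpaths are open, that is, when every diagonal joins corners of different colors. For closed $p$ we use here that $m\geq 3$. The triangle on the base then has a diagonal among its sides, so its third corner has a color different from $v_0$. Thus the values of $p$ come from the proper triangulations in the sense of the Appendix.

A flip between two proper triangulations takes place in a quadrilateral with successive colors $i,j,k,l$, where $i\neq k$ and $j\neq l$. The side which joins its first and last corners is a diagonal or the base, and $i=l$ is possible only for the base. By Lemma \ref{assoc} the flip does not change the value. Both assertions now follow from Lemma \ref{flips}.
\end{proof}

\begin{lem}\label{span}
If $|P|\geq 3$, then $F^P$ is spanned by values of paths.
\end{lem}
\begin{proof}
Let $W$ be the span of all values. We begin with two observations.

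(a) \emph{Let $w$ be a value of a path from $i$ to $j\neq i$ which visits a third vertex. Then $w=u\cdot v$, where $u\in F_{ik}$ and $v\in F_{kj}$ are values and $k\neq i,j$.} Indeed, if the last product in $w$ is not of this form, then one of its factors is a loop at $i$ or at $j$. Apply induction to the other factor and use Lemma \ref{assoc}.

(b) \emph{Let $w$ be a value of an open path beginning at $i$, and let $b$ be a homogeneous element whose support does not contain $i$. Then $b\cdot w\in W$.} Indeed, by \eqref{P1} the multiplication by $b$ on $F_{\frac12}(e_i)$ is a polynomial in the multiplications by the idempotents $e_k$, $k\neq i$, and by the edges not incident to $i$. Each of these operators takes a value of an open path beginning at $i$ to another such value or to zero.

The algebra $F$ is spanned by the $e_i$, the edges, and the products of the four types listed below. In these products $a$ and $b$ are homogeneous of positive degree, and $i,j,k$ are distinct. We prove by induction on the degree that a product whose support has at least three elements lies in $W$. In each degree we treat the types in the given order.

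\emph{Type I: $a\cdot b$, where $a\in F_{ij}$, $b\in F_{jk}$.}
If both supports have at least three elements, then $a$ and $b$ are combinations of values of open paths, and so is $a\cdot b$. Otherwise we may assume that $b$ has support $\{j,k\}$. Expand the multiplication by $b$ as in (b). A term which contributes to $F_{ik}$ multiplies $a$ by some loops at $j$, then by an edge $y$ joining $j$ and $k$, and then by further edges not incident to $i$. By (b) it is enough to show that $a'\cdot y\in W$ for a homogeneous $a'\in F_{ij}$ of smaller degree than $a\cdot b$. If the support of $a'$ has at least three elements, use the induction hypothesis and (b). Otherwise this support does not contain $k$, and we apply (b) to the value $y$.

\emph{Type II: $\langle a,b\rangle_i$, where $a,b\in F_{ij}$.}
One of the factors, say $a$, has at least three elements in its support. By induction and (a) we may assume that $a=u\cdot v$, where $u\in F_{ik}$ is a value and $v\in F_{kj}$. By \eqref{P3} we have $\langle a,b\rangle_i=\langle u,v\cdot b\rangle_i$. By induction $v\cdot b\in W\cap F_{ki}$, so the result lies in $W$.

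\emph{Type III: $a\cdot b$, where $a\in F_{ij}$, $b\in F_{jj}$.}
We use a second induction, on the degree of $b$. If $b$ is a loop, then $a\in W$, and hence $a\cdot b\in W$. If $b=b'\cdot b''$ with $b',b''\in F_{jj}$ of positive degree, then \eqref{P1} gives two products of type III with smaller second factors.

It remains to consider $b=\langle y,z\rangle_j$ with $y,z\in F_{jl}$, $l\neq j$. If $l\neq i$, then by \eqref{P1}
$$a\cdot b=a\cdot(y\cdot z)=(a\cdot y)\cdot z+(a\cdot z)\cdot y,$$
and both terms are of type I. Let $l=i$. Then one of $a,y,z$ has at least three elements in its support. If it is $y$, we may assume that $y=u\cdot v$ with $u\in F_{jk}$, $v\in F_{ki}$. Then $b=\langle u,v\cdot z\rangle_j$ by \eqref{P3}, and we are in the previous case. The same applies to $z$. If it is $a$, we may assume that $a=u\cdot v$ with $u\in F_{ik}$, $v\in F_{kj}$. Then $a\cdot b=u\cdot(v\cdot b)$ by Lemma \ref{assoc}, which is of type I.

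\emph{Type IV: $a\cdot b$, where $a,b\in F_{ii}$.}
By \eqref{P4} the elements of type II span a graded ideal of $F_{ii}$. The quotient by this ideal is generated by the loops at $i$. Hence every homogeneous element of $F_{ii}$ with support different from $\{i\}$ is a combination of elements of type II.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
The elements $p+p^*$ form a basis of $H(T^P)$ when $p$ runs over the paths which visit exactly the vertices of $P$, taken up to reversal. So surjectivity follows from Lemma \ref{coherence} and \eqref{image}. If $|P|\geq 4$, then by Lemmas \ref{coherence} and \ref{span} the space $F^P$ is spanned by one element for each pair $\{p,p^*\}$. The map $\pi$ takes this spanning set bijectively onto the basis.
\end{proof}

\subsection{Algebras with orthogonal idempotents}
Let $I$ be an ideal of $F$. The symmetric elements of the ideal $T\pi(I)T$ are linear combinations of the elements
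\begin{equation}\label{term}
p\,\pi(z)\,q+q^*\pi(z)\,p^*,
\end{equation}
where $z\in I\cap F_{ij}$, the path $p$ ends at $i$, and the path $q$ begins at $j$. Paths of length zero are allowed.

\begin{lem}\label{ideal}
Let $g\in F^{\geq4}$. Suppose that $\pi(g)$ is a linear combination of elements \eqref{term} in which $p$ and $q$ together visit at least four vertices. Then $g\in I$.
\end{lem}
\begin{proof}
Consider one such element, and add to $Q$ a new edge $\zeta$ joining $i$ and $j$. By Theorem \ref{four}, $p\zeta q+q^*\zeta p^*$ is the image of a Jordan element which is linear in $\zeta$ and has at least four vertices in its support. Substituting $z$ for $\zeta$, we see that \eqref{term} lies in $\pi(I\cap F^{\geq4})$. Now use the injectivity of $\pi$ on $F^{\geq 4}$.
\end{proof}

\begin{Cor}\label{general}
Let $J$ be a Jordan algebra, of any dimension, with orthogonal idempotents $e_1,\dots,e_n$ whose sum is $1$.
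\begin{enumerate}
\item $J$ is i-special if and only if $J_1(e)$ is i-special whenever $e$ is a sum of at most three of the $e_i$.
\item If there are three of the $e_i$ each of which generates $J$ as an ideal, then $J$ is reflexive. If there are four, then $J$ is hermitian.
\end{enumerate}
\end{Cor}
\begin{proof}
Write $J=F/I$, taking bases of the Peirce spaces as edges.

(1) Only sufficiency needs proof. Let $g\in F$ be obtained by evaluating an s-identity, and let $g^P$ be its components. Since $\pi(g)=0$, we have $g^P=0$ for $|P|\geq4$. Let $|P|\leq 3$. The projection of $F$ onto $\bigoplus_{P'\subset P}F^{P'}$ preserves products. Therefore $\sum_{P'\subset P}g^{P'}$ is an evaluation of the same identity on this subalgebra, and it lies in $I$ by assumption. By induction on $|P|$ all $g^P$ lie in $I$.

(2) Suppose that $m$ of the idempotents have the stated property. For each of them choose an element congruent to $1$ modulo $I$ in the ideal of $F$ which it generates. The product of these elements is some $u\in F^{\geq m}$ congruent to $1$. Hence $T^{\geq m}$ maps onto $\Uh(J)$, and for $m=3$ the algebra $J$ is reflexive by Theorem \ref{four}.

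Let $m=4$, and let $g\in F$ satisfy $\pi(g)\in T\pi(I)T$. Then $\pi(g\cdot u)=\pi(g)\pi(u)+\pi(u)\pi(g)$ has the form required in Lemma \ref{ideal}. So $g\cdot u\in I$, and therefore $g\in I$.
\end{proof}

\section{Jordan tensor algebras}

From now on $\kk$ is algebraically closed of characteristic zero. We recall the finite-dimensional simple Jordan algebras and their special envelopes \cite{Jac}. In rank one there is only $\kk$. In rank two there are the algebras $J(E,q)$ of non-degenerate bilinear forms, $\dim E\geq2$, whose envelopes are Clifford algebras. In rank $n\geq3$ there are the algebras $H(A)$ with envelope $A$, where
\begin{equation}\label{matrix}
\begin{gathered}
A=M_n(\kk)\ \text{with the transposition},\qquad A=M_n(\kk)\times M_n(\kk)^{op}\ \text{with the exchange},\\
\text{or}\quad A=M_{2n}(\kk)\ \text{with the symplectic involution}.
\end{gathered}
\end{equation}
Finally, the Albert algebra has rank three and zero envelope. Bimodules over a semisimple algebra are completely reducible.

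Let $S=\bigoplus_{c\in C}S_c$ be a semisimple Jordan algebra, and let $e_c$ be the identity of the simple component $S_c$. Let $R$ be a finite-dimensional unital $S$-bimodule. Its Peirce spaces $R_{cd}$ with respect to the $e_c$ are subbimodules. For $\Sigma\subset C$ we put
$$e_\Sigma=\sum_{c\in\Sigma}e_c,\qquad S_\Sigma=\bigoplus_{c\in\Sigma}S_c,\qquad R_\Sigma=\sum_{c,d\in\Sigma}R_{cd},\qquad \rk\Sigma=\sum_{c\in\Sigma}\rk S_c.$$

The \emph{tensor algebra} $F_S(R)$ is the Jordan algebra generated by $S$ and $R$ subject to the multiplication in $S$ and the action of $S$ on $R$. It is graded, with $S$ in degree $0$ and $R$ in degree $1$. The defining relations have degree at most one, so $T_S(R)=\Uh(F_S(R))$ is the associative tensor algebra over $\Uh(S)$ of its component of degree one. Thus $T_S(R)$ is Morita equivalent to a path algebra. Its quiver is the Ext quiver of special modules over the split null extension $S\oplus R$, which is described in \cite{KS2}.

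Both algebras are also graded by the multidegree in the spaces $R_{cd}$. The support of an element of non-zero multidegree is the set of all indices of the spaces $R_{cd}$ which occur in it. The support of $S_c$ is $\{c\}$. We obtain components $F_S(R)^\Sigma$ and $T_S(R)^\Sigma$. The sum of the components with supports contained in $\Sigma$ is $F_{S_\Sigma}(R_\Sigma)$, respectively $T_{S_\Sigma}(R_\Sigma)$.

\begin{thm}\label{tensor}
The map $\pi:F_S(R)^\Sigma\to H(T_S(R)^\Sigma)$ is surjective if $\rk\Sigma\geq3$, and bijective if $\rk\Sigma\geq4$.
\end{thm}
\begin{proof}
Write each $e_c$ as a sum of $\rk S_c$ non-zero orthogonal idempotents of $S_c$. Denote all these idempotents by $\varepsilon_1,\dots,\varepsilon_n$, and let $P(c)$ be the set of indices which belong to $c$. The set $P(\Sigma)=\bigcup_{c\in\Sigma}P(c)$ has $\rk\Sigma$ elements. In degree zero the theorem follows from Corollary \ref{general}(2) applied to $S_c$. So we consider only positive degrees.

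Choose bases of $S$ and $R$ consisting of elements of the Peirce spaces with respect to the $\varepsilon_i$. Let $Q_0$ be the graph whose edges are the basis vectors of $S$. Let $Q$ be obtained by adding the set $X$ of basis vectors of $R$ as further edges. Put $F=F(Q)$ and $T=\Uh(F)$. Let $I_0$ be the kernel of $F(Q_0)\to S$, let $I$ be the ideal of $F$ generated by $I_0$, and let $G=F/I$. The algebra $G$ is graded by the multidegree in $X$, and each non-zero multidegree has a support $\Sigma\subset C$. We first prove the theorem for $G$ in place of $F_S(R)$.

For $i\in P(c)$ there is an element $u_i\in F(Q_0)_{ii}$ with support $P(c)$ which maps to $\varepsilon_i$. Indeed, $S_c$ is simple, so the ideal of $F(Q_0)$ generated by any vertex of $P(c)$ contains a preimage of $e_c$. Multiply these preimages and take the Peirce component at $i$. Define an endomorphism $\varphi$ of $F$ which is the identity on $F(Q_0)$ by
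$$\varphi(x)=u_i\cdot(u_j\cdot x)\ \ \text{for } x\in X\cap F_{ij},\ i\neq j,\qquad
\varphi(x)=u_i\circ x\ \ \text{for } x\in X\cap F_{ii}.$$
It induces an endomorphism of $T$, and it induces the identity on $G$ and on $\Uh(G)$. If the multidegree of a path in $X$ is non-zero and has support $\Sigma$, then $\varphi$ takes this path to a combination of paths visiting all of $P(\Sigma)$.

Fix such a multidegree. A symmetric element of $\Uh(G)$ of this multidegree lifts to some $t\in H(T)$ of the same multidegree, and $\varphi(t)$ is another lift. If $\rk\Sigma\geq3$, then $\varphi(t)\in H(T^{\geq3})\subset\pi(F)$. This proves surjectivity.

Let $\rk\Sigma\geq4$, and let $g\in F$ be an element of this multidegree which vanishes in $\Uh(G)$. Then $\pi(g)$ is a combination of elements \eqref{term} with $z\in I_0$, in which $p$ and $q$ together have the given multidegree. Hence $\varphi(g)$ satisfies the assumptions of Lemma \ref{ideal}. So $\varphi(g)\in I$, and $g\in I$. This proves injectivity.

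Finally, there is a natural homomorphism $G\to F_S(R)$. In degree one it is a surjection of $S$-bimodules onto $R$, so it has a section. The section extends to a homomorphism $F_S(R)\to G$. Both homomorphisms preserve supports, and their composition is the identity of $F_S(R)$. Since $\pi$ is functorial, the theorem for $G$ implies the theorem for $F_S(R)$.
\end{proof}

We turn to unital modules. Put $T=T_S(R)$. The algebra $F_S(R\oplus U_1(S))$ is obtained from $F_S(R)$ by adjoining one free generator $z$. Its part of degree one in $z$ is the free unital bimodule of rank one, which we identify with $U_1(F_S(R))$. This defines supports in $U_1(F_S(R))$. The corresponding part of the special envelope is $TzT$. We identify it with $T\otimes T$ by $azb^*\mapsto a\otimes b$. Then the symmetric elements become the algebra $\Sym^2T$ of symmetric tensors, and Theorem \ref{tensor} gives the following.

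\begin{Cor}\label{unital}
The homomorphism
$$U_1(F_S(R))\to\Sym^2T,\qquad L_a\mapsto\tfrac12(\pi(a)\otimes1+1\otimes\pi(a)),$$
is surjective on the components with $\rk\Sigma\geq3$, and bijective on those with $\rk\Sigma\geq4$.

In particular, suppose that $S$ has no components of rank one, and that $R_{cc}=0$ whenever $\rk S_c\leq3$. Then
$$F_S(R)=S\oplus H(T_+),\qquad U_1(F_S(R))=U_1(S)\oplus(\Sym^2T)_+,$$
where the subscript $+$ denotes the part of positive degree.
\end{Cor}

\begin{ex}
Let $S$ have Tits--Kantor--Koecher algebra $\so_m\oplus\so_{m'}$ with $m,m'\in\{8,10\}$, and let $R$ correspond to the product of two half-spinor modules. The quivers of $T_S(R)$ are given in \cite[Section 9]{KS1}. For $(10,10)$ there is no path of length two, so $F_S(R)=S\oplus R$. For $(8,10)$ the longest path has length two, so $F_S(R)$ ends in degree two. For $(8,8)$ there is an oriented cycle, so $F_S(R)$ is infinite-dimensional. This agrees with the computation of the second layer of the radical in \cite[Section 8]{KS1}.
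\end{ex}

\section{Finite-dimensional hermitian algebras}

Let $J$ be a finite-dimensional Jordan algebra with radical $N$, and let $J=S\oplus N$ be a Wedderburn decomposition. We use the classical fact that $N$ generates nilpotent ideals in both envelopes of $J$, see \cite[Chapters V and VI]{Jac}. In particular, $\Uh(J)/\rad\Uh(J)=\Uh(S)$.

Let $N_m$ be the span of all products of elements of $J$ in which at least $m$ factors belong to $N$. It is an ideal. A product with $2^t$ such factors involves at least $t$ nested multiplications by elements of $N$, so $N_m=0$ for large $m$. Choose an $S$-subbimodule $R$ with $N=R\oplus N_2$. Then $J/N_2$ is the split null extension $S\oplus R$. Following \cite{KOS}, we call $(S,R)$ the \emph{diagram} of $J$.

\begin{lem}\label{gen}
A subalgebra $J'\subset J$ which maps onto $J/N_2$ coincides with $J$.
\end{lem}
\begin{proof}
We have $J=J'+N_2$ and $N=(J'\cap N)+N_2$. Substituting these decompositions into a product, we get $N_m\subset J'+N_{m+1}$ for all $m$.
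\end{proof}

Therefore $J=F_S(R)/I$, where $I$ has no components of degree $0$ or $1$. Together with \eqref{quot}, Theorem \ref{tensor} and Corollary \ref{unital} now give presentations of $J$ and of both its envelopes. They are complete in the situation of the second part of Corollary \ref{unital}.

\begin{thm}\label{local}
Let $J$ be a finite-dimensional Jordan algebra. If every quotient of $J$ of rank at most three is generated by two elements, then $J\simeq H(\Uh(J))$.
\end{thm}
\begin{proof}
Let $\rk\Sigma\leq3$, and let $G$ be the quotient of $F_{S_\Sigma}(R_\Sigma)$ by the components of degree greater than some $d\geq1$. The algebra $G$ is finite-dimensional, because $U_1(S)$ is. Its diagram is $(S_\Sigma,R_\Sigma)$. The split null extension $S_\Sigma\oplus R_\Sigma$ is a quotient of $J$, so it has two generators. By Lemma \ref{gen}, so has $G$.

By Theorem \ref{SC}, the algebra $G$ is hermitian, and it remains reflexive after adjoining a free generator $z$. Passing from $F_{S_\Sigma}(R_\Sigma)$ to $G$ changes neither the algebras nor their special envelopes in degrees at most $d$ with respect to $R$. As $d$ is arbitrary, $F_{S_\Sigma}(R_\Sigma)$ is hermitian, and it remains reflexive after adjoining $z$. By Theorem \ref{tensor}, the same two statements hold for $F_S(R)$.

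Identify $F_S(R)$ with $H(T)$, where $T=T_S(R)$, and write $J=H(T)/I$. For $a,b\in T$ the element $azb^*+bza^*$ is a Jordan expression in $H(T)$ and $z$ which is linear in $z$. Substituting $y\in I$ for $z$, we get $ayb^*+bya^*\in I$. These elements span $H(TIT)$. Hence $I=H(TIT)$, and $J=H(T/TIT)=H(\Uh(J))$.
\end{proof}

Next we record the restrictions imposed by the representation type. We say that $J$ has finite, tame or wild \emph{one-sided type} if $\Uh(J)$ has this representation type. The algebra $\Uh(J)$ maps onto $T_S(R)/T_S(R)_{\geq2}$. If $S_c=\kk$, then each non-zero $R_{cd}$ gives at least one arrow from the vertex $c$ in the Ext quiver. If also $S_d=\kk$, then it gives $\dim R_{cd}$ arrows from $c$ to $d$. This includes the case $d=c$. By the criterion for algebras with radical square zero \cite[Appendix]{KS1}, an algebra $J$ which is not wild satisfies
\begin{equation}\label{two}
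\dim R_{cd}\leq2\qquad\text{whenever } \rk S_c=\rk S_d=1.
\end{equation}
Moreover, suppose that equality holds for some $c\neq d$. Then the type is not finite, and no other component of $R$ involves $c$ or $d$. So $J$ has a direct summand with semisimple part $\kk\oplus\kk$.

\begin{Cor}\label{auto}
Let every simple component of $S$ have rank $1$ or at least $4$. Suppose that $J$ has finite one-sided type, or that it is tame and has no direct summand with semisimple part $\kk\oplus\kk$. Then $J$ is hermitian.
\end{Cor}
\begin{proof}
A quotient of rank at most three has only components of rank one. It is generated by the idempotents $e_c$, one element $x_{cd}$ for each pair $c\neq d$, and two nilpotent elements $x_{cc},y_c$ for each $c$, all lying in the corresponding Peirce spaces. Choose distinct scalars $\lambda_c$. The subalgebra generated by $\sum(\lambda_ce_c+y_c)$ contains all $e_c$ and $y_c$. Together with $\sum x_{cd}$ this element generates the whole quotient. Apply Theorem \ref{local}.
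\end{proof}

\section{Classification theorem}

An algebra has the same special modules as its image in $\Uh(J)$, so in this section we consider special algebras. We identify $J$ with $\pi(J)$.

We will use the following formula. Let $A$ be an algebra with involution and $e$ a symmetric idempotent. For $a\in eA(1-e)$ and $b\in(1-e)Ae$ we have
\begin{equation}\label{exc}
ab+b^*a^*=\langle a+a^*,b+b^*\rangle_e.
\end{equation}
Suppose that a subalgebra $J\subset H(A)$ contains $e$ and $H(A)_{\frac12}(e)$. By \eqref{exc}, it contains all symmetric elements of $eA(1-e)Ae$, and the ideal of $J$ generated by $1-e$ equals $J\cap A(1-e)A$.

\begin{prop}\label{glue}
Let $J$ be a finite-dimensional special Jordan algebra satisfying \eqref{two}, and let $A=\Uh(J)$. For each component $S_c$ of rank two put $\pp_c=A(1-e_c)A$, and let $C_c$ be the image of $J$ in $A/\pp_c$. Then
$$J=\{h\in H(A)\mid h+\pp_c\in C_c\ \text{for all such } c\}.$$
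\end{prop}
\begin{proof}
Let $\Sigma$ consist of one or two components of rank one. By \eqref{two}, the algebra $F_{S_\Sigma}(R_\Sigma)$ is generated by one idempotent and two further elements. So it is reflexive. Together with Theorem \ref{tensor}, this shows that $F_S(R)^\Sigma\to H(T_S(R)^\Sigma)$ is surjective unless $\Sigma=\{c\}$ with $\rk S_c=2$. Since $A$ is a quotient of $T_S(R)$, the algebra $J$ contains all Peirce spaces of $H(A)$, except possibly the spaces $e_cH(A)e_c$ with $\rk S_c=2$.

It remains to consider an element $h$ of one of these spaces with $h+\pp_c\in C_c$. There is $h'\in e_cJe_c$ with the same image in $C_c$. Then $h-h'$ is a symmetric element of $e_cA(1-e_c)Ae_c$, and it lies in $J$ by \eqref{exc}.
\end{proof}

An algebra with involution is \emph{symmetrically presented} if it can be defined by symmetric generators and symmetric relations. Every special envelope has this property.

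\begin{lem}\label{lift}
Let $f:B\to A$ be a surjective homomorphism of algebras with involution such that $H(\operatorname{Ker}f)=0$. If $A$ is symmetrically presented and $B$ is generated by symmetric elements, then $f$ is an isomorphism.
\end{lem}
\begin{proof}
The map $H(B)\to H(A)$ is bijective. Lift the symmetric generators of $A$ to $H(B)$. The defining relations evaluate to elements of $H(\operatorname{Ker}f)=0$. So we get a section $A\to B$ which commutes with the involutions. Its image contains $H(B)$, and therefore equals $B$.
\end{proof}

A \emph{marked algebra} is a finite-dimensional associative algebra with involution $A$, together with a finite and possibly empty family of pairs $(\pp_c,C_c)$, such that the following conditions hold.
\begin{enumerate}
\item[(M1)] $A$ is symmetrically presented.
\item[(M2)] The $\pp_c$ are pairwise comaximal $*$-stable ideals with $\pp_c^2=\pp_c$. Each $C_c$ is a Jordan subalgebra of $H(A/\pp_c)$ whose semisimple part is simple of rank two. The inclusion induces an isomorphism $\Uh(C_c)\simeq A/\pp_c$.
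\item[(M3)] Each $*$-simple component of $A/\rad A$ which is not a quotient of some $A/\pp_c$ is either $\kk$ or one of the algebras \eqref{matrix} with $n\geq3$.
\end{enumerate}
With a marked algebra we associate the Jordan algebra
$$J(A)=\{h\in H(A)\mid h+\pp_c\in C_c\ \text{for all } c\}.$$

\begin{thm}\label{classification}
The correspondence $A\mapsto J(A)$ is a bijection from the isomorphism classes of marked algebras of finite (respectively, tame) representation type to the isomorphism classes of finite-dimensional special Jordan algebras of finite (respectively, tame) one-sided type. Moreover, $\Uh(J(A))=A$.
\end{thm}
\begin{proof}
Let $J$ be special and not wild, and let $A=\Uh(J)$. The pairs $(\pp_c,C_c)$ of Proposition \ref{glue} satisfy (M2) by \eqref{quot}. Condition (M3) holds since $A/\rad A=\Uh(S)$. An idempotent ideal of $A$ is generated by an idempotent and is determined by its image in $A/\rad A$. So the marking does not depend on the choice of $S$. By Proposition \ref{glue} we have $J=J(A)$.

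Conversely, let $A$ be a marked algebra which is not wild, and let $J=J(A)$. We have to show that $\Uh(J)=A$ and that the given marking is the one just constructed.

The pairs $(\pp_c,C_c)$ and the components in (M3) determine orthogonal central symmetric idempotents of $A/\rad A$ with sum $1$. Lift them to orthogonal symmetric idempotents $e_c\in A$ with sum $1$. We call $c$ \emph{marked} if it comes from a pair, and in that case $\pp_c=A(1-e_c)A$. By definition, $J$ contains the $e_c$ and all Peirce spaces of $H(A)$ other than the $e_cH(A)e_c$ with $c$ marked. It maps onto each $C_c$. The quotient of $J$ by the nilpotent ideal $J\cap\rad A$ is a direct sum of simple algebras $S_c$, one for each $c$, and $\rk S_c=2$ exactly when $c$ is marked. We choose a Wedderburn decomposition of $J$ in which $e_c$ is the identity of $S_c$.

The associative subalgebra generated by $J$ contains $e_cAe_d$ for $c\neq d$. For marked $c$ it therefore contains $e_c\pp_ce_c$. It also maps onto $A/\pp_c$, so it contains $e_cAe_c$. Thus it contains $H(A)$, and by (M1) it equals $A$. We obtain a surjection
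$$f:B=\Uh(J)\to A.$$

By the remark following \eqref{exc}, the quotient $J/(1-e_\Sigma)$ is the image of $J$ in $A_\Sigma=A/A(1-e_\Sigma)A$ for every $\Sigma$. We apply this twice.

First, let $\Sigma=\{c\}$ be marked. Then $J/(1-e_c)=C_c$. By \eqref{quot} and (M2), the map $f$ induces an isomorphism $B/B(1-e_c)B\to A/\pp_c$. In particular,
\begin{equation}\label{ker}
\operatorname{Ker}f\subset B(1-e_c)B\qquad\text{for all marked } c.
\end{equation}

Second, let $\Sigma$ consist of one or two components of rank one. Then $J/(1-e_\Sigma)=H(A_\Sigma)$. Since $A$ is not wild, the quiver of $A_\Sigma$ has at most two arrows from any vertex to any vertex. The loops at a vertex $c$ can be chosen symmetric, because $A_{\{c\}}/\rad^2A_{\{c\}}$ is commutative and is generated by symmetric elements. Hence $A_\Sigma$ is generated by the idempotents and at most two symmetric elements of the radical in each Peirce space. Adding up elements of different Peirce spaces, we get three symmetric generators. By Theorem \ref{SC}(1) they generate $H(A_\Sigma)$. So $J$ satisfies \eqref{two}.

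Now Proposition \ref{glue} applies to $J\subset H(B)$. By \eqref{ker} it gives $H(\operatorname{Ker}f)\subset J$. But $f$ is injective on $J$, so $H(\operatorname{Ker}f)=0$. By Lemma \ref{lift}, $f$ is an isomorphism. It identifies the two markings by construction.
\end{proof}

Condition (M1) can be read off from the quiver and the relations. Let $A$ satisfy (M2) and (M3), so that $A/\rad A=\Uh(S)$ for a semisimple $S$. By \cite{Ta} there is a $*$-stable Wedderburn complement $A_0\subset A$. Choose a $*$-stable $A_0$-subbimodule $\Omega$ complementary to $\rad^2A$ in $\rad A$. Then $A=T/\ii$, where $T$ is the tensor algebra of $\Omega$ over $A_0$. Let $\Omega'=\ii/(T_+\ii+\ii T_+)$ be the bimodule of minimal relations.

\begin{lem}\label{M1}
Condition {\rm(M1)} holds if and only if the involution is trivial on $e_c\Omega e_c$ and $e_c\Omega'e_c$ for all $c$ with $S_c=\kk$. In particular, it always holds if $S$ has no components of rank one.
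\end{lem}
\begin{proof}
We first note that an $A_0$-bimodule with involution $Y$ is generated by $H(Y)$ if and only if the involution is trivial on $e_cYe_c$ whenever $S_c=\kk$. Indeed, if $\varepsilon,\varepsilon'$ are orthogonal symmetric idempotents and $y\in\varepsilon Y\varepsilon'$, then $y=\varepsilon(y+y^*)\varepsilon'$. This covers the spaces $e_cYe_d$ with $c\neq d$. It also covers $e_cYe_c$ for $\rk S_c\geq2$, since then $S_c$ contains two orthogonal idempotents each of which generates $\Uh(S_c)$ as an ideal.

Under either of the two conditions in the lemma the involution is trivial on $e_c\Omega e_c$ for $S_c=\kk$. For (M1) this was shown in the previous proof. Thus $\Omega$ is a quotient of a free bimodule on symmetric generators. By the first paragraph the kernel is generated by symmetric elements too. So $T$ is symmetrically presented.

Let $\ii'$ be the ideal generated by $H(\ii)$. All elements of $\ii/\ii'$ are skew. Hence they anticommute, and a product of three of them is both skew and symmetric, so it vanishes. Therefore $T_+$ is nilpotent modulo $\ii'$. It follows that $\ii=\ii'$ if and only if $H(\Omega')$ generates $\Omega'$. Finally, $\ii=\ii'$ implies (M1), and the converse follows from Lemma \ref{lift} applied to $T/\ii'\to A$.
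\end{proof}

Thus, in the absence of components of rank two, the special Jordan algebras of finite or tame one-sided type are exactly the algebras $H(A)$, where $A$ has that type and satisfies (M3) and the condition of Lemma \ref{M1}. Every associative algebra $D$ of finite or tame type occurs, through $A=M_3(D)\times M_3(D)^{op}$.

\begin{ex}\label{even}
We list the special algebras $C$ of finite one-sided type with semisimple part $S=J(E,q)$ when $\dim E$ is even. The Clifford algebra $Cl(E)$ is simple. As a unital $S$-bimodule it is the direct sum of the modules $M_i=\Lambda^{2i}E\oplus\Lambda^{2i+1}E$, and every irreducible unital bimodule occurs among the $M_i$ exactly once \cite{Jac2}. So the quiver of $T_S(R)$ has one vertex, with one loop for each irreducible summand of $R$. In finite type either $R=0$ or $R=M_i$.

In the second case $T_S(R)=Cl(E)\otimes\kk[x]$ and $\Uh(C)=Cl(E)\otimes\kk[x]/(x^p)$ for some $p\geq2$. Every $p$ occurs. Indeed, $M_i$ contains an invertible Clifford monomial $m$, so the ideal $(x^p)$ is generated by the Jordan element $(m\otimes x)^p$. Thus $C$ is either $S$ or the Jordan subalgebra of $Cl(E)\otimes\kk[x]/(x^p)$ generated by $S$ and $M_i\otimes x$.
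\end{ex}

\begin{Cor}\label{finite}
In each dimension there are, up to isomorphism, only finitely many special Jordan algebras of finite one-sided type such that $R_{cc}=0$ for all components $S_c$ of rank two.
\end{Cor}
\begin{proof}
Let $J$ be such an algebra and $A=\Uh(J)$. The algebras $A/\pp_c$ are semisimple, so $J=S\oplus H(\rad A)$ by Proposition \ref{glue}. Hence $J$ is determined by $A$, its involution, and the embedding $S\to H(A)$. There are finitely many possibilities for $S$, and $\dim A\leq2^{\dim J}$. By \cite{BGRS} there are only finitely many associative algebras of finite representation type in each dimension.

The automorphisms and anti-automorphisms of $A$ form a linear algebraic group. In characteristic zero such a group has finitely many classes of elements of order at most two under conjugation by its identity component. So $A$ has finitely many involutions up to isomorphism.

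Fix an involution, and consider the scheme of unital homomorphisms $S\to H(A)$. A tangent vector is a derivation $S\to H(A)$. It extends to a derivation from the separable algebra $\Uh(S)$ to $A$, so it has the form $a\mapsto[t,a]$. Replacing $t$ by $\frac12(t-t^*)$, we may assume that $t$ is skew. Therefore all orbits of the group $\{g\in A\mid gg^*=1\}$ are open, and there are finitely many of them.
\end{proof}

If all simple components have rank $1$ or at least $4$, then the assumption that $J$ is special can be dropped, by Corollary \ref{auto}. We do not know whether the condition on $R_{cc}$ can be dropped.

\section{Appendix: Colored triangulations}

Consider a convex polygon whose corners are colored arbitrarily. Adjacent corners may have the same color. A triangulation by diagonals is \emph{proper} if every diagonal joins corners of different colors. A \emph{flip} replaces a diagonal by the other diagonal of the quadrilateral formed by the two triangles adjacent to it.

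\begin{lem}\label{flips}
If at least three colors occur, then a proper triangulation exists. If at least four colors occur, then any two proper triangulations are connected by a sequence of flips which passes only through proper triangulations.
\end{lem}
\begin{proof}
Suppose first that the color of some corner $v$ occurs only once. Then the fan of all diagonals from $v$ is proper. Any other proper triangulation contains a triangle with vertex $v$ whose opposite side is a diagonal. Flipping this diagonal gives a proper triangulation with one more diagonal at $v$. So every proper triangulation is connected to the fan.

Now suppose that every color occurs at least twice. We use induction on the number of corners. Call a corner \emph{removable} if its two neighbors have different colors. A removable corner exists, since otherwise there would be at most two colors. Cutting it off gives a smaller polygon with the same set of colors. This proves the first assertion.

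Let there be at least four colors, and hence at least eight corners. For a removable corner $v$ let $\mathcal T_v$ be the set of proper triangulations in which $v$ is an ear, that is, in which the neighbors of $v$ are joined by a diagonal. By induction $\mathcal T_v$ is non-empty and connected. Every triangulation has at least two ears, and no two ears are adjacent. The ears of a proper triangulation are removable, so the sets $\mathcal T_v$ cover all proper triangulations. If $v$ and $w$ are removable and not adjacent, then at least three colors remain after cutting off both. Hence $\mathcal T_v\cap\mathcal T_w\neq\emptyset$.

It remains to show that the following graph is connected. Its vertices are the removable corners, and two of them are joined if they are not adjacent on the polygon. This graph has no isolated vertex $v$, because a triangulation in $\mathcal T_v$ has a second ear. If it were disconnected, there would be two disjoint pairs of corners such that each corner of one pair is adjacent to both corners of the other. This happens only in a quadrilateral.
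\end{proof}

\end{document}
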